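\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\NE}{\mathrm{NE}}

\begin{document}

\title[A Mirror Theorem for Horospherical Varieties]{A Mirror Theorem and Quantum Cohomology for Horospherical Varieties}
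\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a genus-zero mirror theorem for every smooth projective horospherical variety $X$. The $I$-function is obtained by polynomial interpolation from the $J$-function of the flag variety $G/P$ over which the open orbit fibers. When $X$ is Fano, we deduce that its quantum cohomology is obtained from that of $G/P$ by adjoining the boundary divisors and imposing the Batyrev relations of the colored fan. In this presentation, the quantum parameters of $G/P$ become cohomology classes on $X$. We also obtain a formula for the quantum period.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Batyrev}, Batyrev proposed a presentation of the quantum cohomology of a toric manifold by linear and binomial relations read from its fan. Givental \cite{GiventalToric} derived this presentation for Fano toric manifolds from his mirror theorem. For a flag variety $G/P$ there is a parallel theory, in which the quantum product and the $J$-function are computed from the Toda lattice, from Whittaker vectors, or from the quantum Chevalley formula \cite{GK, Kim, Braverman, Mihalcea}.

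Toric varieties and flag varieties are the two extreme kinds of \emph{horospherical varieties}. These are the normal varieties on which a connected reductive group acts with an open orbit whose stabilizers contain maximal unipotent subgroups. The open orbit is a torus bundle over a flag variety $G/P$, and its completions are classified by colored fans (see \cite{PasquierFano}). In this paper we solve the problem of extending the mirror theorem and Batyrev's presentation to this class, with no restriction on the group, the parabolic subgroup, or the Picard rank.

\begin{result}[see Theorem \ref{mirror} for the details]
Every smooth projective horospherical variety $X$ has an $I$-function, built from its colored fan and the $J$-function of $G/P$, that lies on the Lagrangian cone of $X$. If $X$ is Fano, this $I$-function is the $J$-function of $X$.
\end{result}

\begin{result}[see Theorem \ref{ring} for the details]
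If $X$ is Fano, then $QH^*(X)$ is obtained from $QH^*(G/P)$ by adjoining one variable for each boundary divisor and imposing the linear and binomial relations of the colored fan.
\end{result}

For instance, let $X$ be one of Pasquier's non-homogeneous horospherical manifolds of Picard rank one \cite{PasquierTwo}. Then $G/P$ has two divisor classes $H_1,H_2$ and two quantum parameters $q_1,q_2$, and Theorem 2 reads
\begin{equation}\label{rankone}
QH^*(X)\cong QH^*(G/P)/(H_1-H_2),\qquad Q=q_1q_2.
\end{equation}

Pasquier's varieties have been studied before. Pech \cite{Pech} and Mihalcea--Shifler \cite{MS} treated odd symplectic Grassmannians, and Gonzales--Pech--Perrin--Samokhin \cite{GPPS} gave quantum Chevalley formulas in Picard rank one. In higher Picard rank, a fan without colors defines a toric bundle over $G/P$, to which Brown's mirror theorem \cite{Brown} applies. The theorems of Iritani--Koto \cite{IK} and Koto \cite{Koto} cover projective and toric bundles built from non-split vector bundles. A general $X$ is not a bundle of this kind, and we know of no earlier mirror theorem for it. On the classical side, Batyrev--Moreau \cite{BM} expressed the Betti numbers of $X$ through a weighted Stanley--Reisner ring. Theorem \ref{ring}(i) lifts their formula to a ring isomorphism, in which their weighted variables are the quantum parameters of $G/P$.

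The varieties $X$ and $G/P$ are both torus quotients of one affine cone $W$. This cone is in general not a local complete intersection, so the quasimap theory of \cite{CFKM} is unavailable. We work instead with smooth open sets $W_\sigma\subset W$ indexed by the cones of the fan. Each has a quotient $E_\sigma$ that is a vector bundle over a flag variety $B_\sigma$. For maximal $\sigma$, we construct a commutative square of rings
\[
\xymatrixcolsep{5pc}
\xymatrix{
M_\emptyset \ar[r]^{\cong}\ar[d]_{\Phi} & M_\sigma\ar[d]^{q=0}\\
QH^*_T(X) \ar[r]^{Q=0,\ \text{restrict}} & H^*_T(B_\sigma).
}
\]
Here $M_\sigma$ is the equivariant quantum cohomology of $E_\sigma$ with some variables adjoined, and $E_\emptyset=G/P$. The top arrow comes from the Fourier transform of Iritani--Koto \cite{IK}. The principle that such transforms exchange quantum parameters and equivariant shifts is due to Teleman and Iritani \cite{Teleman, Iritani}. The left arrow is new. To construct it, we glue series defined on the different $W_\sigma$ and show that the result satisfies Givental's fixed-point recursion for $X$.

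\subsection{Precise statements of results}\label{precise}

Cohomology has complex coefficients and is graded by complex degree. Let $X$ be a smooth projective horospherical variety. The following notation is explained in Section \ref{setup}.

The colors and the boundary divisors of $X$ are indexed by sets $\cC$ and $\cB$, and we put $\cA=\cC\sqcup\cB$. Their classes $D_a$ embed $H_2(X,\Z)$ in $\Z^{\cA}$ by $d_a=D_a\cdot d$. Let $\rho_a$ be the image of the $a$th basis vector in $N=\Z^\cA/H_2(X,\Z)$. A \emph{face} is a subset $\sigma\subset\cA$ indexing the generators of a cone of the colored fan, and $\sigma^c$ is its complement. Each face determines a flag variety $B_\sigma$, dominated by $G/P$, with vector bundles $E_a$ for $a\in\sigma$. For maximal $\sigma$, the $B_\sigma$ are the closed orbits of $X$. We write $T_G$ for a maximal torus of $G$. The torus $T=T_G\times(N\otimes\C^*)$ acts on $X$.

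Let $H_a$ and $q_a$, for $a\in\cC$, be the fundamental divisor classes and quantum parameters of $G/P$. For $a\in\cB$, put $H_a=0$ and let $q_a$ be a new variable. Using the small $T_G$-equivariant $J$-function $J^{G/P}=1+O(z^{-2})$, define classes $J_d$ by
\[
\sum_{d\in\Z^\cA}q^dJ_d=\exp\Big(\sum_{a\in\cB}q_a/z\Big)J^{G/P}(q,z).
\]
For $n\in\Z$ and a vector bundle $E$ with Chern roots $\nu$, set
\[
\Gamma(w,n)=\frac{\prod_{c\leq0}(w+cz)}{\prod_{c\leq n}(w+cz)},\qquad
\Gamma(w+E,n)=\prod_\nu\Gamma(w+\nu,n).
\]
Let $\NE$ be the monoid of integral classes in the Mori cone of $X$.

\begin{theorem}\label{mirror}
\begin{enumerate}[(i)]
\item For each face $\sigma$ and each $d\in\Z^{\sigma^c}$, there is a unique polynomial $J^\sigma_d(s)$ in variables $(s_a)_{a\in\sigma}$, with coefficients in $H^*_{T_G}(B_\sigma)((z^{-1}))$, such that
\[
J_{(d,n)}=J^\sigma_d(H+nz)\prod_{a\in\sigma}\Gamma(H_a+E_a,n_a)\qquad\text{for all }n\in\Z^\sigma.
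\]
\item For each $d\in\Z^\cA$, there is a unique $I_d\in H_T^*(X)((z^{-1}))$ such that, for every maximal face $\sigma$,
\[
I_d|_{B_\sigma}=J^\sigma_d(D+dz)\prod_{a\in\sigma}\Gamma(D_a+E_a,d_a).
\]
In the subscript of $J^\sigma$, only the coordinates of $d$ in $\sigma^c$ are used.
\item The series $I=\sum_{d\in H_2(X,\Z)}Q^dI_d$ is supported on $\NE$, and $-zI(-z)$ lies on the $T$-equivariant Lagrangian cone of $X$. If $X$ is Fano, then $I$ is the small equivariant $J$-function of $X$.
\end{enumerate}
\end{theorem}

Next, consider the ring
\[
A=QH^*_{T_G}(G/P)[q_a: a\in\cB],
\]
which is a free module over $\C[q_a:a\in\cA]$. Put $h_a=H_a$ for $a\in\cC$ and $h_a=q_a$ for $a\in\cB$. We make $A$ an algebra over $H_T^*(\mathrm{pt})$ by letting $m\in N^\vee$ act as $\sum_a\langle m,\rho_a\rangle h_a$.

For a minimal non-face $\cP\subset\cA$, write $\sum_{a\in\cP}\rho_a=\sum_{b\in\sigma}c_b\rho_b$ with $\sigma$ a face and $c_b\in\Z_{>0}$. The indicator vector of $\cP$ minus the vector $(c_b)$ is a class $d_\cP\in H_2(X,\Z)$. Define
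\[
R_\cP=\prod_{a\in\cP}q_a-Q^{d_\cP}\prod_{b\in\sigma}q_b^{c_b}.
\]

\begin{theorem}\label{ring}
There are the following isomorphisms of $H_T^*(\mathrm{pt})$-algebras, where $\cP$ runs over the minimal non-faces.
\begin{enumerate}[(i)]
\item $H_T^*(X)\cong A\big/\big(\prod_{a\in\cP}q_a\big)$.
\item $\big(H_T^*(X)[[\NE]],\star_t\big)\cong A[[\NE]]/(R_\cP)$, where $\star_t$ is the big quantum product at the mirror point $t\in H^*_T(X)[[\NE]]$ determined by $I$.
\item If $X$ is Fano, then $t=0$ and $QH_T^*(X)\cong A[\NE]/(R_\cP)$, with $D_a$ corresponding to $h_a$.
\end{enumerate}
In particular, for Fano $X$,
\[
QH^*(X)\cong\frac{QH^*(G/P)[q_a:a\in\cB][\NE]}{\big(R_\cP\big)+\big(\sum_a\langle m,\rho_a\rangle h_a: m\in N^\vee\big)}.
\]
\end{theorem}

When $X$ is not Fano, $t$ may be nonzero, as already happens for toric manifolds.

Finally, let $g_d=\langle\mathrm{pt}\,\psi^{c_1(G/P)\cdot d-2}\rangle^{G/P}_{0,1,d}$, with $g_0=1$. The quantum period of $X$ is the generating series of the analogous numbers for $X$.

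\begin{corollary}\label{period}
If $X$ is Fano, its quantum period is
\[
\sum_{d\in H_2(X,\Z)\cap\Z_{\geq0}^\cA}\frac{g_{(d_a)_{a\in\cC}}}{\prod_{a\in\cB}d_a!}\;u^{c_1(X)\cdot d}.
\]
\end{corollary}

\subsection{Plan of the paper}

Section \ref{setup} presents $X$ as a quotient and lists its invariant curves. In Section \ref{localization}, we recall Givental's localization argument, turn it into a criterion for a series to lie on the Lagrangian cone, and prove a stationary phase lemma. Section \ref{local} compares the theories of the bundles $E_\sigma$. We glue these theories in Section \ref{gluing}, which proves Theorem \ref{mirror} and Corollary \ref{period}. Section \ref{quantum} contains the proof of Theorem \ref{ring} and some examples.

\section{Definitions and Setup}\label{setup}

\subsection{Input data}

After a finite cover, the group acting on $X$ is the product of a torus and a simply connected semisimple group $G$. The open orbit is a torus bundle over $G/P$. The \emph{colors} are the closures of the preimages of the Schubert divisors of $G/P$. The \emph{boundary divisors} are the prime divisors in the complement of the open orbit.

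For $a\in\cC$, let $G/P\to\P(V_a)$ be the map given by the corresponding fundamental representation. For $a\in\cB$, let $V_a=\C$ be the trivial representation. In both cases, $H_a$ is the $T_G$-equivariant first Chern class of $\cO_{\P(V_a)}(1)$. Let
\[
W\subset\bigoplus_{a\in\cA}V_a
\]
be the closure of the set of tuples of nonzero vectors $(w_a)$ with $([w_a])\in G/P$. The torus $\bT=(\C^*)^\cA$ acts on $W$ by scaling the summands. For $\sigma\subset\cA$, we write $\bT_\sigma$ for the corresponding factor of $\bT$.

We use two facts from the theory of horospherical varieties.
\begin{enumerate}
\item The colors and boundary divisors generate the free abelian group $\mathrm{Pic}(X)$. The Cox ring of $X$ is $\C[W]$, with $V_a^*$ placed in degree $D_a$ (\cite[\S4.3]{Brion}, \cite[\S3]{Gagliardi}).
\item Write $c_1(G/P)=\sum_{a\in\cC}r_aH_a$ in ordinary cohomology, and put $r_a=1$ for $a\in\cB$. Then $c_1(X)=\sum_{a\in\cA}r_aD_a$ (see \cite{PasquierFano}).
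\end{enumerate}
Since the tangent bundle of $G/P$ is globally generated, we have $r_a\geq2$ for $a\in\cC$. We put $|d|=\sum_ar_ad_a$.

By (1), the torus $K=\mathrm{Hom}(\mathrm{Pic}(X),\C^*)$ is a subtorus of $\bT$, and
\[
X=U/K,
\]
where $U\subset W$ is the semistable locus of any ample class \cite{HK}. As $X$ is smooth, $K$ acts freely on $U$ and $U$ is smooth. We have $T=T_G\times\bT/K$ and $H_T^*(X)=H^*_{T_G\times\bT}(U)$. The $a$th coordinate character of $\bT$ defines an equivariant line bundle $L_a$ on $X$. From now on, $D_a$ denotes its equivariant first Chern class.

Whether a point $w$ is semistable depends only on the set $\{a:w_a=0\}$. The sets arising from $w\in U$ are the \emph{faces}. A point of $G/P$ determines a line in each $V_a$, and the sum of these lines is a copy of $\C^\cA$ in $W$. Its GIT quotient by $K$ is a smooth projective toric variety. Hence the cones spanned by $(\rho_a)_{a\in\sigma}$ form a smooth complete fan in $N$. This is the colored fan of $X$, although we only need the description just given. If $a\in\cB$, then $\{a\}$ is a face, so $\rho_a\neq0$.

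For a maximal face $\sigma$, the projection $H_2(X,\Z)\to\Z^{\sigma^c}$ is an isomorphism. By semistability, every ample class is a nonnegative combination of the $D_a$ with $a\notin\sigma$. Therefore
\begin{equation}\label{mori}
d\in H_2(X,\Z)\text{ and }d_a\geq0\text{ for all }a\notin\sigma\quad\Longrightarrow\quad d\in\NE.
\end{equation}

\subsection{Charts}

For any face $\sigma$, let $B_\sigma$ be the image of $G/P$ in $\prod_{a\notin\sigma}\P(V_a)$, and set
\[
W_\sigma=\{w\in W: w_a\neq0\text{ for all }a\notin\sigma\}\subset U,\qquad E_\sigma=W_\sigma/\bT_{\sigma^c}.
\]

\begin{lemma}\label{charts}
\begin{enumerate}[(i)]
\item $E_\sigma$ is a vector bundle $\bigoplus_{a\in\sigma}E_a$ over $B_\sigma$, where $E_a$ is a homogeneous subbundle of $V_a\otimes\cO$.
\item If $b\in\sigma$ and $\tau=\sigma\setminus\{b\}$, then $B_\tau=\P(E_b)$. The bundles $E_a$ on $B_\tau$ are pulled back from $B_\sigma$.
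\item $E_a$ has rank $r_a$, and $c_1(TE_\sigma)=\sum_{a\notin\sigma}r_aH_a$ in ordinary cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $E_\sigma$ is smooth and closed in $B_\sigma\times\bigoplus_{a\in\sigma}V_a$. Its projection to $B_\sigma$ is $G$-equivariant, so it is a fiber bundle with smooth fibers. Each fiber is a closed cone that is smooth at the origin, and hence is a linear subspace. Being stable under $\bT_\sigma$, it is the sum of its intersections with the $V_a$. This proves (i). Part (ii) follows because $E_\tau$ is the quotient by $\C^*$ of the locus $w_b\neq0$ in $E_\sigma$.

By (ii), $G/P$ is the fiber product of the $\P(E_a)$ over $B_\sigma$. Thus
\[
c_1(G/P)=c_1(TE_\sigma)+\sum_{a\in\sigma}\mathrm{rk}(E_a)H_a.
\]
The first term on the right is a combination of the $H_a$ with $a\notin\sigma$. Comparing coefficients gives (iii), except for the ranks with $a\in\cB$. These equal one because $0\neq E_a\subset\cO$.
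\end{proof}

The weights of $E_a$ at a $T_G$-fixed point are distinct, since the flag variety $\P(E_a)$ has isolated fixed points. Their differences are roots of $G$.

\subsection{Fixed points and invariant curves}\label{curves}

For maximal $\sigma$, the open set $W_\sigma/K\subset X$ is the total space of $\bigoplus_{a\in\sigma}L_a\otimes E_a$ over $B_\sigma$. The torus $\bT/K\cong\bT_\sigma$ scales the summands. We have $D_a|_{B_\sigma}=H_a$ for $a\notin\sigma$, and
\begin{equation}\label{orbitcoh}
H_T^*(B_\sigma)=H^*_{T_G}(B_\sigma)[D_a:a\in\sigma]
\end{equation}
is a polynomial ring over $H^*_{T_G}(B_\sigma)$.

The $T$-fixed points of $X$ are thus the $T_G$-fixed points $p$ of these $B_\sigma$. The tangent weights at $p$ are the roots occurring in $T_pB_\sigma$, together with the weights $D_a|_p+\nu$, where $a\in\sigma$ and $\nu$ is a weight of $E_a|_p$. They are pairwise linearly independent. Each of them is therefore the tangent weight $\chi$ of a unique invariant curve $\ell\cong\P^1$, joining $p$ to another fixed point $p'$. There are two types of such curves.

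A curve of \emph{type A} lies in $B_\sigma$. In equivariant $K$-theory,
\begin{equation}\label{typeA}
TX|_\ell=TB_\sigma+\sum_{a\in\sigma}L_a\otimes E_a.
\end{equation}

A curve of \emph{type B} has weight $\chi=D_b|_p+\mu$, where $b\in\sigma$ and $\mu$ is a weight of $E_b|_p$. Put $\tau=\sigma\setminus\{b\}$, and let $\sigma'=\tau\cup\{b'\}$ be the other maximal face containing $\tau$. The weight $\mu$ singles out a fixed point $x\in\P(E_b)=B_\tau$. The curve $\ell$ is the image of the set of $w\in U$ such that $w_a=0$ for $a\in\tau$ and $w_a$ lies in the line determined by $x$ for $a\notin\tau$. Its other end $p'$ is the image of $x$ in $B_{\sigma'}$. Viewed as a point of $\P(E_{b'})$, the point $x$ corresponds to a weight $\mu'$ of $E_{b'}|_{p'}$.

On $\ell$, the section $w_b$ has a simple zero at $p$, the section $w_{b'}$ has a simple zero at $p'$, and the sections $w_a$ with $a\notin\tau$ have no other zeros. So the class $\delta$ of $\ell$ has $\delta_b=\delta_{b'}=1$ and $\delta_a=0$ for $a\notin\sigma\cup\sigma'$. Moreover,
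\begin{equation}\label{wallweights}
D_b|_{p'}=H_b|_x=-\mu,\qquad D_{b'}|_p=H_{b'}|_x=-\mu'.
\end{equation}
We claim that
\begin{equation}\label{typeB}
TX|_\ell=\sum_{a\in\sigma\cup\sigma'}L_a\otimes E_a|_x+(\text{a constant virtual representation}).
\end{equation}
Indeed, let $\nu$ and $\nu'$ run over the weights of $E_b|_x$ and $E_{b'}|_x$. The difference between $TX$ and the sum in \eqref{typeB} restricts to $T_pB_\sigma-\sum e^{\nu'-\mu'}$ at $p$ and to $T_{p'}B_{\sigma'}-\sum e^{\nu-\mu}$ at $p'$. These agree, because the two projective bundle structures on $B_\tau$ give
\[
T_pB_\sigma+\sum e^{\nu-\mu}=T_xB_\tau+1=T_{p'}B_{\sigma'}+\sum e^{\nu'-\mu'}.
\]
An equivariant $K$-class on $\ell$ is determined by its restrictions to $p$ and $p'$, so the claim follows.

\section{Localization and Lagrangian Cones}\label{localization}

In this section, $Y$ is either $X$ with the torus $T$, or $E_\sigma$ with the torus $T_G\times\bT_\sigma$. In the second case, invariants are defined by localization, and the compact invariant curves are those of $B_\sigma$. Let $R$ be the fraction field of the equivariant cohomology of a point, and let $\cH=\bigoplus_pR$ be the localized equivariant cohomology of $Y$.

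Power series in $Q$ have exponents in the lattice points of a strictly convex rational cone containing the effective curve classes. We allow this cone to have extra coordinates, which play the role of additional formal variables. The ideal of series without constant term is denoted by $\m$. We measure the order of a monomial with an integral linear function that is positive on the cone away from the origin.

\subsection{Givental's formalism}

For $t,\gamma\in\cH$, set
\[
S_t(\gamma)=\gamma+\sum_{(n,d)\neq(0,0)}\frac{Q^d}{n!}\,\ev_{1*}\left(\frac{\ev_2^*\gamma\prod_{i=3}^{n+2}\ev_i^*t}{z-\psi_1}\cap[\M_{0,n+2}(Y,d)]^{\mathrm{vir}}\right).
\]
We extend $S_t$ linearly in $z$ and $Q$. The $J$-function is $J(t)=S_t(1)$, and the small $J$-function is $J(0)$. The standard identities are
\begin{equation}\label{qde}
\begin{gathered}
J(t)=1+t/z+O(z^{-2}),\qquad S_{t+c\cdot1}=e^{c/z}S_t,\\
z\partial_\gamma S_t(\gamma')=S_t(\gamma\star_t\gamma').
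\end{gathered}
\end{equation}
For a divisor class $D$, the $Q^d$-coefficient of $S_0(D)$ is $D+(D\cdot d)z$ times that of $J(0)$. If $t\in\m\cH[[Q]]$ and $\gamma\in1+\m\cH[z][[Q]]$, then $zS_t(\gamma)$ lies on the Lagrangian cone of $Y$ after the substitution $z\mapsto-z$ \cite{GiventalCone}. This is the only property of the cone that we use.

We consider series $F=\sum Q^dF_d$ with $F_d\in\cH\otimes_RR(z)$. Such a series is \emph{global} if the expansion of each $F_d$ at $z=\infty$ has coefficients in non-localized equivariant cohomology. For global $t\in\m\cH[[Q]]$, the operator $S_t$ and the product $\star_t$ preserve global series. This is clear for $X$. For $E_\sigma$, the push-forward above is computed on $\M_{0,n+2}(B_\sigma,d)$ by inserting the class
\begin{equation}\label{concave}
e\big(R^1\pi_*f^*E_\sigma(-x_1)\big),
\end{equation}
where $\pi$ is the universal curve, $f$ is the universal map, and $x_1$ is the first marked point. There is no $R^0$ term, because $E_\sigma$ is a subbundle of a trivial bundle.

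\subsection{Edge and vertex conditions}

Let $\ell$ be a compact invariant curve from $p$ to $p'$, with weight $\chi$ at $p$. For $k\geq1$, put
\[
z_0=-\chi/k,
\]
and let $f_k:\P^1\to\ell$ be the degree-$k$ cover branched over $p=f_k(0)$ and $p'$. For an equivariant $K$-class $V$ on $\ell$, let $C_k(V)$ be the inverse Euler class of the moving part of $H^\bullet(\P^1,f_k^*V(-0))$. It is multiplicative in $V$. A line bundle of degree $e$ with weight $w$ at $p$ has weight $w+kez_0$ at $p'$. For such a line bundle,
\begin{equation}\label{edge}
C_k=\Gamma(w,ke)|_{z=z_0},\quad\text{with any vanishing linear factor omitted.}
\end{equation}
In particular, constant representations contribute $1$. We will often use the identity
\begin{equation}\label{cocycle}
\Gamma(w,n+n')=\Gamma(w,n)\Gamma(w+nz,n').
\end{equation}
Note that $\Gamma(w,n)$ has no pole at $w=0$, and that $\Gamma(0,n)=0$ for $n<0$.

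\begin{definition}
A series $F$ is \emph{recursive} if the following hold at every fixed point $p$.
\begin{enumerate}
\item[(R1)] Apart from $0$ and $\infty$, the poles of $F_d|_p$ are simple and lie among the points $z_0$ attached to the compact invariant curves through $p$.
\item[(R2)] For each such curve $\ell$ and each $k\geq1$,
\[
\big[(kz+\chi)F_d|_p\big]_{z=z_0}=C_k(TY|_\ell)\,F_{d-k[\ell]}|_{p'}(z_0).
\]
\end{enumerate}
A scalar series is \emph{regular} if its expansion at $z=0$ has no negative powers of $z$. It is \emph{exponential} if this expansion is $\exp(\Psi/z)$, with $\Psi$ regular and $\Psi\equiv0$ modulo $\m$.
\end{definition}

\begin{proposition}[Givental]\label{givental}
As a power series in $Q$ and $t$, the function $J(t)$ is recursive. At each fixed point, $J(t)|_p=\exp(\Psi_p(t)/z)$, where $\Psi_p(t)$ is regular and equals $t|_p$ at $Q=0$.
\end{proposition}

This is the virtual localization formula \cite{GP} as organized in \cite{GiventalElliptic}. See also \cite{Brown}, \cite[Theorem 41]{CCIT}, and, for general torus actions, \cite{FanLee}. We recall the argument to fix the normalization.

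By the string equation, $zJ(t)$ is $z+t$ plus a sum of correlators with one insertion $1/(z-\psi_1)$. If the first marked point is the point $0$ of a cover $f_k$, then $\psi_1=z_0$ and this edge contributes $Q^{k[\ell]}C_k(TY|_\ell)/(kz+\chi)$. The possibilities at its other end sum to $z_0J(t)|_{p'}(z_0)$. Otherwise, the marked point lies on a contracted component, where $\psi_1$ is nilpotent. This gives (R1) and (R2). Summing over the branches attached to the contracted component shows that $zJ(t)|_p$ lies on the cone of a point, up to $z\mapsto-z$. That cone consists of the series $z\exp(\Psi/z)$ with $\Psi$ regular.

Fix $t\in\m\cH[[Q]]$. Differentiating, we find that $S_t(\gamma)=z\partial_\gamma J(t)$ is recursive and that $S_t(\gamma)|_p/J(t)|_p=\partial_\gamma\Psi_p$ is regular. Put
\[
\epsilon_p(\gamma)=\partial_\gamma\Psi_p|_{z=0}.
\]
The last identity of \eqref{qde} gives $\partial_\gamma\Psi_p\,\partial_{\gamma'}\Psi_p+z\partial_\gamma\partial_{\gamma'}\Psi_p=\partial_{\gamma\star_t\gamma'}\Psi_p$. Hence each $\epsilon_p$ is a ring homomorphism for $\star_t$. The $\epsilon_p$ are jointly injective, since modulo $\m$ they are the restrictions to the fixed points.

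The next statement is a version of the cone characterizations in \cite{Brown, CCIT} that also keeps track of the quantum product.

\begin{proposition}\label{criterion}
Let $I$ be a recursive series such that every $I|_p$ is exponential. There is a point $t\in\m\cH[[Q]]$, the \emph{mirror point}, with the following properties.
\begin{enumerate}[(i)]
\item If $F$ is recursive and every $F|_p/I|_p$ is regular, then $F=S_t(\widetilde F)$ for a unique $\widetilde F\in\cH[z][[Q]]$. In particular, $-zI(-z)$ lies on the Lagrangian cone.
\item The class $[F]=\widetilde F|_{z=0}\star_t(\widetilde I|_{z=0})^{-1}$ satisfies $\epsilon_p([F])=(F|_p/I|_p)_{z=0}$.
\item If $I$ and $F$ are global, so are $t$, $\widetilde F$, and $[F]$.
\item If $I=1+t'/z+O(z^{-2})$, then $t=t'$ and $I=J(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the formal inverse function theorem, there is a unique $t\in\m\cH[[Q]]$ such that $\Psi_p(t)$ and $z\log I|_p$ agree at $z=0$ for all $p$. Then $I|_p/J(t)|_p$ is regular, and so is $F|_p/J(t)|_p$.

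Let $Q^dF_d$ be a term of $F$ of lowest order. By (R1) and (R2), $F_d$ has no poles outside $0$ and $\infty$. By regularity, it has no pole at $0$. So $F_d\in\cH[z]$. Subtracting $Q^dS_t(F_d)$ preserves both conditions on $F$, and iteration gives $\widetilde F$. Since $S_t\equiv\mathrm{Id}$ modulo $\m$, the class $\widetilde F$ is unique and $\widetilde I\equiv1$ modulo $\m$. This proves (i). Part (ii) follows from $(F|_p/J(t)|_p)_{z=0}=\epsilon_p(\widetilde F|_{z=0})$.

For $d\neq0$, the $Q^d$-coefficient of $S_t(\widetilde I)$ is $\widetilde I_d+t_d/z$ plus an expression in the coefficients of $\widetilde I$ and $t$ of lower order. By induction, $\widetilde I$ and $t$ are global if $I$ is. Then $\widetilde F=S_t^{-1}F$ gives (iii). In the situation of (iv), $\widetilde I=S_t^{-1}I=1+O(z^{-1})$ has coefficients polynomial in $z$. So $\widetilde I=1$, and \eqref{qde} gives $t=t'$.
\end{proof}

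\subsection{Stationary phase}

We verify vertex conditions with a formal version of the stationary phase method used in \cite{Brown}. Let $q=(q_i)$ and $y=(y_i)$ be two finite sets of variables with the same index set. Let $\varphi\in(y,z)^2R[[y,z]]$ satisfy $\varphi(0,z)=0$. For $F=\sum_{d\geq0}q^dF_d(y)$ with $F_d\in R[[y,z]][z^{-1}]$, define
\[
F^\sharp=\sum_dq^dF_d(dz)\,e^{\varphi(dz,z)/z}.
\]

\begin{lemma}\label{phase}
Let $J=\exp(\Psi/z)$ with $\Psi\in(q)R[[y,z,q]]$. Then $J^\sharp$ is exponential. For $g\in R[[y,z,q]]$, the ratio $(gJ)^\sharp/J^\sharp$ is regular. Its value at $z=0$ depends only on $g|_{z=0}$ and defines a ring homomorphism $R[[y,q]]\to R[[q]]$.
\end{lemma}

\begin{proof}
Introduce a parameter $u$ and set
\[
F^u=\sum_dq^dF_d(y+udz)\exp\frac{\varphi(y+udz,z)-\varphi(y,z)}{z}.
\]
The exponent lies in the ideal $(y,z)$, so each $q$-coefficient of $F^u$ lies in $R[u][[y,z]][z^{-1}]$. We have $F^0=F$ and $F^1|_{y=0}=F^\sharp$. With $\theta_i=q_i\partial/\partial q_i$ and $\partial_i=\partial/\partial y_i$,
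\[
\partial_uF^u=\Delta F^u,\qquad\Delta=\sum_i\theta_i\big(z\partial_i+(\partial_i\varphi)\big).
\]
Consequently $\Psi_u=z\log J^u$ and $g_u=(gJ)^u/J^u$ satisfy
\begin{align*}
\partial_u\Psi_u&=\Delta\Psi_u+\sum_i\theta_i\Psi_u\,\partial_i\Psi_u,\\
\partial_ug_u&=\Delta g_u+\sum_i\big(\theta_ig_u\,\partial_i\Psi_u+\partial_ig_u\,\theta_i\Psi_u\big).
\end{align*}
These equations determine the Taylor coefficients in $u$ recursively from $\Psi$ and $g$, and they introduce no negative powers of $z$. Hence $\Psi_u$ and $g_u$ lie in $R[u][[y,z,q]]$.

Modulo $z$, the right side of the second equation is a derivation applied to $g_u$, and this derivation does not depend on $g$. By uniqueness of solutions, $g|_{z=0}\mapsto g_u|_{z=0}$ is a well-defined ring homomorphism. Now set $u=1$ and $y=0$.
\end{proof}

To apply the lemma, let $P_j$ be the polynomial of degree $j+1$ with $P_j(0)=0$ and $P_j(n)-P_j(n-1)=n^j$. For $0\neq w\in R$ and every $n\in\Z$,
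\begin{equation}\label{stirling}
\Gamma(w,n)=w^{-n}e^{\varphi_w(nz,z)/z},\qquad
\varphi_w(y,z)=\sum_{j\geq1}\frac{z^{j+1}P_j(y/z)}{j(-w)^j}.
\end{equation}
The series $\varphi_w$ lies in $(y,z)^2$ and vanishes at $y=0$.

\section{Local Correspondence}\label{local}

\subsection{The local theories}

For a face $\sigma$, let $(s_a)_{a\in\sigma}$ be the equivariant parameters of $\bT_\sigma$, and put
\[
M_\sigma=H^*_{T_G}(B_\sigma)[s_a:a\in\sigma][q_a:a\notin\sigma],\qquad\deg q_a=r_a.
\]
The $q_a$ with $a\in\cC\setminus\sigma$ are the Novikov variables of $E_\sigma$, and the others are additional formal variables. By Lemma \ref{charts}(iii), the small equivariant quantum product of $E_\sigma$ makes $M_\sigma$ a graded ring. Note that $M_\emptyset=A$.

Let $S^\sigma$ be the operator $S_t$ of $E_\sigma$ at $t=\sum_{a\in\cB\setminus\sigma}q_a\cdot1$. It is homogeneous of degree zero, where $\deg z=1$, and $\star_t$ is the small quantum product. We have $S^\emptyset(1)=\sum q^dJ_d$.

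For $\gamma\in M_\sigma[z]$, write
\[
F=S^\sigma(\gamma)=\sum_{d\in\Z^{\sigma^c}}q^dF_d(s),
\]
where $F_d=0$ unless $d\geq0$. By \eqref{concave}, $F$ is global and each $F_d$ is a polynomial in $s$. The $q$-coefficients of the regular series $z\log S^\sigma(1)|_p$ and $F|_p/S^\sigma(1)|_p$ are therefore polynomials in $s$ as well. In particular, we may substitute for $s$ in all of them.

Our first lemma shows that shifting $s$ has the same effect on the recursion as twisting the summands of $E_\sigma$ by line bundles. Let $\ell\subset B_\sigma$ be an invariant curve, with $p,p',\chi,k,z_0$ as before. Let $\Lambda_a$, for $a\in\sigma$, be line bundles on $\ell$, equivariant for the product of $T_G$ with a torus acting trivially on $\ell$. Denote their degrees by $\delta_a$ and their weights at $p$ and $p'$ by $\lambda_a$ and $\lambda'_a$. For $n\in\Z^\sigma$, put
\[
F_{d,n}=F_d|_p(\lambda+nz)\prod_{a\in\sigma}\Gamma(\lambda_a+E_a|_p,n_a),
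\]
and define $F'_{d,n}$ in the same way at $p'$.

\begin{lemma}\label{twist}
Suppose that each $E_a|_\ell$ has an equivariant filtration with line bundle quotients $\mathcal N$, each of which satisfies one of the following:
\begin{enumerate}[(a)]
\item the weight of $\Lambda_a\otimes\mathcal N$ at $p$ is not a multiple of $\chi$;
\item $\Lambda_a\otimes\mathcal N$ is equivariantly trivial and $\deg\mathcal N\leq0$.
\end{enumerate}
Then
\[
\big[(kz+\chi)F_{d,n}\big]_{z=z_0}=C_k\Big(TB_\sigma+\sum_{a\in\sigma}\Lambda_a\otimes E_a\Big)F'_{d-k[\ell],\,n-k\delta}(z_0).
\]
\end{lemma}

\begin{proof}
Apply (R2) to $F$ and substitute $s=\lambda+nz_0=\lambda'+(n-k\delta)z_0$. Let $\mathcal N$ be a graded piece of $E_a|_\ell$, of degree $e$. Let $w$ and $w'=w+k(\delta_a+e)z_0$ be the weights of $\Lambda_a\otimes\mathcal N$ at $p$ and $p'$. By \eqref{edge}, $\mathcal N$ contributes $\Gamma(w+n_az,ke)$ to $C_k(TE_\sigma|_\ell)$ after the substitution. At $z=z_0$, \eqref{cocycle} gives
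\[
\Gamma(w,n_a)\,\Gamma(w+n_az,ke)=\Gamma(w,k(\delta_a+e))\,\Gamma(w',n_a-k\delta_a).
\]
All four factors are finite. In case (a), no linear factor vanishes. In case (b), we have $w=w'=0$ and the second factor is a polynomial. Multiplying these identities over all $a$ and $\mathcal N$ proves the lemma.
\end{proof}

\subsection{Comparison of adjacent faces}

The transform in the next proposition is the one introduced by Iritani--Koto \cite{IK} for projective bundles. We need it equivariantly, with a twist by the remaining summands of $E_\sigma$, so we give a proof.

\begin{proposition}\label{fourier}
Let $\sigma$ be a face, let $b\in\sigma$, and put $\tau=\sigma\setminus\{b\}$. There is a graded isomorphism $\kappa:M_\sigma[z]\to M_\tau[z]$ such that
\begin{equation}\label{glue}
S^\tau(\kappa\gamma)_{(d,n)}=S^\sigma(\gamma)_d\big|_{s_b=H_b+nz}\;\Gamma(H_b+E_b,n)
\end{equation}
for all $d\in\Z^{\sigma^c}$ and $n\in\Z$. It is linear over $H^*_{T_G}(\mathrm{pt})$ and in the variables $z$, $(s_a)_{a\in\tau}$, and $(q_a)_{a\notin\sigma}$. It satisfies $\kappa(1)=1$, and modulo $z$ it is an isomorphism of rings.
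\end{proposition}

\begin{proof}
Put $F=S^\sigma(\gamma)$ and $J=S^\sigma(1)$. Let $\widehat F$ be the series on $E_\tau$ whose coefficients are given by the right side of \eqref{glue}. It is global. Its coefficients with $n<0$ vanish, because they are divisible by $e(\cO(1)\otimes E_b)=0$. Let $x\in B_\tau$ be the fixed point over $p\in B_\sigma$ given by a weight $\mu$ of $E_b|_p$. With $\nu$ running over the weights of $E_b|_p$,
\[
\widehat F_{(d,n)}|_x=F_d|_p(s_b=-\mu+nz)\prod_\nu\Gamma(\nu-\mu,n).
\]

We first show that $\widehat F$ is recursive. The tangent weights of $B_\tau$ at $x$ are those of $T_pB_\sigma$ and the differences $\nu-\mu$ with $\nu\neq\mu$. They are pairwise independent, so (R1) holds.

If the weight of a curve $\ell$ through $x$ comes from $T_pB_\sigma$, then $\ell$ maps isomorphically onto an invariant curve of $B_\sigma$. We apply Lemma \ref{twist} with $\Lambda_b=\cO(1)|_\ell$ and $n_b=n$. For $a\in\tau$, we take $\Lambda_a$ constant of weight $s_a$ and $n_a=0$. Choose a filtration of $E_b|_\ell$ that begins with $\cO(-1)$. This piece satisfies (b), and all other pieces satisfy (a). The lemma gives (R2), since $TE_\tau+\cO=TB_\sigma+\sum_a\Lambda_a\otimes E_a$ on $\ell$.

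Otherwise, $\ell$ is a line in a fiber of $\P(E_b)$, with $\chi=\mu_1-\mu$ for another weight $\mu_1$. At $z=z_0$, we have $-\mu+nz=-\mu_1+(n-k)z$. By \eqref{cocycle},
\[
\Gamma(\nu-\mu,n)=\Gamma(\nu-\mu,k)\,\Gamma(\nu-\mu+kz,n-k),
\]
and the last factor specializes to $\Gamma(\nu-\mu_1,n-k)$. Up to constant representations, $TE_\tau|_\ell=\cO(1)\otimes E_b|_p$. So (R2) follows from \eqref{edge}.

Next we check the vertex conditions. We have $\Gamma(0,n)=1/(n!z^n)$ for $n\geq0$. By \eqref{stirling}, after a rescaling of $q_b$,
\[
\widehat F|_x=\big(F|_p(s_b=-\mu+y_b)\,e^{q_b/z}\big)^\sharp,\qquad\varphi=\sum_{\nu\neq\mu}\varphi_{\nu-\mu}(y_b,z).
\]
Lemma \ref{phase} shows that $\widehat J|_x$ is exponential and that $\widehat F|_x/\widehat J|_x$ is regular. It also shows that the value of this ratio at $z=0$ is the image of $\epsilon_p(\gamma|_{z=0})$ under a ring homomorphism.

For $c\in\Z_{\geq0}^{\tau^c}$, the coefficient $\widehat J_c$ is global and homogeneous of degree $-|c|$, so it is $O(z^{-|c|})$. We have $|c|=1$ only when $c$ is the basis vector of some $a\in\cB\setminus\tau$, and then $\widehat J_c=1/z$. Proposition \ref{criterion}(iv) therefore gives $\widehat J=S^\tau(1)$. By parts (i) and (iii) of that proposition, $\widehat F=S^\tau(\kappa\gamma)$ for a unique global $\kappa\gamma$. If $\gamma$ is homogeneous, then $\kappa\gamma$ is homogeneous of the same degree, and hence polynomial in $q$. The linearity of $\kappa$ is clear from \eqref{glue}. By part (ii) and the joint injectivity of the $\epsilon_x$, the map $\kappa$ is a ring homomorphism modulo $z$.

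It remains to prove bijectivity. Both sides are graded and free over $\C[z]$, so we may work modulo $z$. Let $\mathfrak q\subset M_\tau$ be the ideal generated by all the $q_a$. Taking $d=0$ and $n=0$ in \eqref{glue} gives $\kappa\gamma\equiv\gamma|_{s_b=H_b}$ modulo $\mathfrak q$. Thus $\kappa$ is surjective modulo $\mathfrak q$, by the projective bundle formula. The identity
\[
\prod_\nu(H_b+\nu+nz)\cdot\Gamma(H_b+E_b,n)=\Gamma(H_b+E_b,n-1),
\]
in which $\nu$ runs over the Chern roots of $E_b$, shows that $\kappa\big(\prod_\nu(s_b+\nu)\big)\equiv q_b$ modulo $(q_a)_{a\notin\sigma}$. So $\mathfrak q$ is generated by elements of positive degree in the image of $\kappa$. By induction on degree, $\kappa$ is surjective.

Finally, $M_\sigma$ and $M_\tau$ have the same Hilbert series. Passing from $B_\sigma$ to $B_\tau$ multiplies it by $(1-u^{r_b})/(1-u)$, and replacing $s_b$ by $q_b$ cancels this factor. Hence $\kappa$ is bijective.
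\end{proof}

\section{Gluing the Local Theories}\label{gluing}

\subsection{$I$-functions with insertions}

Let $\gamma\in A$ and let $\sigma$ be a face. Removing the elements of $\sigma$ one at a time gives an isomorphism $M_\sigma[z]\to A[z]$. Let $\gamma^\sigma$ be the preimage of $\gamma$, and put $F^\sigma=S^\sigma(\gamma^\sigma)$. Iterating \eqref{glue}, we obtain
\begin{equation}\label{interpolation}
F^\emptyset_{(d,n)}=F^\sigma_d(H+nz)\prod_{a\in\sigma}\Gamma(H_a+E_a,n_a)\qquad(n\in\Z^\sigma).
\end{equation}

This identity determines the polynomial $F_d^\sigma$. Indeed, restrict it to a fixed point $x\in G/P$ over $p\in B_\sigma$. For $n\geq0$ the $\Gamma$-factors are nonzero, and the points $H|_x+nz$ are Zariski dense. In particular, $F^\sigma$ does not depend on the order in which the elements of $\sigma$ are removed. So \eqref{glue} relates $F^\sigma$ and $F^{\sigma\setminus\{b\}}$ for every $b\in\sigma$.

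For $d\in\Z^\cA$, define a localized class $I_d(\gamma)$ on $X$ by
\begin{equation}\label{Idef}
I_d(\gamma)|_{B_\sigma}=F_d^\sigma(D+dz)\prod_{a\in\sigma}\Gamma(D_a+E_a,d_a)\qquad(\sigma\text{ maximal}).
\end{equation}
Put $I(\gamma)=\sum_{d\in H_2(X,\Z)}Q^dI_d(\gamma)$ and $I=I(1)$. By \eqref{mori}, these series are supported on $\NE$.

\begin{lemma}\label{global}
The class $I_d(\gamma)$ lies in $H_T^*(X)((z^{-1}))$.
\end{lemma}

\begin{proof}
By \cite{GKM}, a tuple of polynomials indexed by the fixed points is a class in $H_T^*(X)$ exactly when the entries at the ends of each invariant curve agree modulo its weight $\chi$. For curves of type A, this holds because \eqref{Idef} lies in $H_T^*(B_\sigma)((z^{-1}))$.

For a curve of type B, we have $D_a|_p\equiv D_a|_{p'}$ modulo $\chi$ for all $a$. By \eqref{wallweights} and \eqref{glue}, the restrictions of $I_d(\gamma)$ to $p$ and to $p'$ are both congruent to
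\[
F^\tau_d|_x(D|_p+dz)\prod_{a\in\tau}\Gamma(D_a|_p+E_a|_x,d_a).\qedhere
\]
\end{proof}

\begin{lemma}\label{recursive}
The series $I(\gamma)$ is recursive.
\end{lemma}

\begin{proof}
Let $p\in B_\sigma$ be a fixed point. The finite nonzero poles of the first factor in \eqref{Idef} come from the weights of $T_pB_\sigma$. Those of the $\Gamma$-factors come from the normal weights $D_a|_p+\nu$. These weights are pairwise independent, which gives (R1). For curves of type A, (R2) follows from \eqref{typeA} and Lemma \ref{twist} with $\Lambda_a=L_a|_\ell$. Here every graded piece satisfies (a).

Now let $\ell$ be of type B, with the notation of Section \ref{curves}, and put $d'=d-k\delta$. All formulas below are evaluated at $z=z_0$. Since $z_0$ is not a multiple of a root, the restrictions of $F^\sigma$, $F^{\sigma'}$, and $F^\tau$ have no pole there. For each $a$, set
\[
s_a=D_a|_p+d_az_0=D_a|_{p'}+d'_az_0.
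\]
By \eqref{wallweights}, $s_b=H_b|_x+d'_bz_0$ and $s_{b'}=H_{b'}|_x+d_{b'}z_0$.

Define $c\in\Z^{\tau^c}$ by $c_b=d'_b$, $c_{b'}=d_{b'}$, and $c_a=d_a=d'_a$ otherwise. Then $c$ agrees with $d$ outside $\sigma$ and with $d'$ outside $\sigma'$. Applying \eqref{glue} to both $\sigma$ and $\sigma'$ gives
\begin{equation}\label{key}
F^\sigma_d|_p(s)\prod_\nu\Gamma(\nu-\mu,d'_b)=F_c^\tau|_x(s)=F^{\sigma'}_{d'}|_{p'}(s)\prod_{\nu'}\Gamma(\nu'-\mu',d_{b'}).
\end{equation}
The remaining factors are compared by \eqref{cocycle}:
\begin{align*}
(kz+\chi)\Gamma(D_b|_p+E_b|_x,d_b)&=(kz+\chi)\Gamma(D_b|_p+E_b|_x,k)\prod_\nu\Gamma(\nu-\mu,d'_b),\\
\prod_{\nu'}\Gamma(\nu'-\mu',d_{b'})&=\Gamma(D_{b'}|_p+E_{b'}|_x,k)\,\Gamma(D_{b'}|_{p'}+E_{b'}|_x,d'_{b'}),\\
\Gamma(D_a|_p+E_a|_x,d_a)&=\Gamma(D_a|_p+E_a|_x,k\delta_a)\,\Gamma(D_a|_{p'}+E_a|_x,d'_a),
\end{align*}
where $a\in\tau$ in the last line. These identities and \eqref{key} hold for all signs of the coordinates of $d$. Combining them yields
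\[
(kz+\chi)I_d(\gamma)|_p=\Big((kz+\chi)\prod_{a\in\sigma\cup\sigma'}\Gamma(D_a|_p+E_a|_x,k\delta_a)\Big)\,I_{d'}(\gamma)|_{p'}.
\]
The only linear factor of the product that vanishes at $z_0$ is $kz+\chi$, in the denominator. So the expression in parentheses equals $C_k(TX|_\ell)$, by \eqref{typeB} and \eqref{edge}.
\end{proof}

\begin{lemma}\label{vertex}
At each fixed point $p$, the series $I|_p$ is exponential and $I(\gamma)|_p/I|_p$ is regular. The value of this ratio at $z=0$ defines a ring homomorphism $A\to R[[Q]]$.
\end{lemma}

\begin{proof}
Let $p\in B_\sigma$. Identify $H_2(X,\Z)$ with $\Z^{\sigma^c}$, and $Q^d$ with the corresponding monomial in $(q_a)_{a\notin\sigma}$. For $a\in\sigma$, the coordinate $d_a$ becomes an integral linear form $l_a(d)$. By \eqref{stirling}, after a rescaling of the variables $q$,
\[
I(\gamma)|_p=\big(F^\sigma|_p(s=D|_p+l(y))\big)^\sharp,\qquad
\varphi=\sum_{a\in\sigma}\sum_\nu\varphi_{D_a|_p+\nu}(l_a(y),z),
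\]
where $\nu$ runs over the weights of $E_a|_p$. Apply Lemma \ref{phase} to $J=S^\sigma(1)|_p$ and $g=F^\sigma|_p/J$, with the same substitutions. We have $g|_{z=0}=\epsilon_p(\gamma^\sigma|_{z=0})$, which is a ring homomorphism in $\gamma$ by Proposition \ref{fourier}.
\end{proof}

\subsection{Proof of Theorem \ref{mirror} and Corollary \ref{period}}

Part (i) is \eqref{interpolation} for $\gamma=1$, and part (ii) is Lemma \ref{global}. By Lemmas \ref{recursive} and \ref{vertex}, Proposition \ref{criterion} applies to $I$. Hence $-zI(-z)$ lies on the Lagrangian cone.

Set all cohomology classes of positive degree equal to zero in \eqref{interpolation} and \eqref{Idef}. The two right sides become equal, so $I_d$ and $J_d$ have the same component in $H^0$. This component vanishes unless $d\geq0$, in which case it is
\begin{equation}\label{scalar}
\frac{g_{(d_a)_{a\in\cC}}}{\prod_{a\in\cB}d_a!}\,z^{-|d|}.
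\end{equation}

Suppose that $X$ is Fano. Then $|d|=c_1(X)\cdot d\geq1$ for $0\neq d\in\NE$. The class $I_d$ is global and homogeneous of degree $-|d|$, so it equals its $H^0$-component plus $O(z^{-|d|-1})$. If $d\geq0$ and $|d|=1$, then $d$ is the basis vector of some $a\in\cB$. This vector is not in $H_2(X,\Z)$, because $\rho_a\neq0$. Therefore $I=1+O(z^{-2})$, and Proposition \ref{criterion}(iv) gives $t=0$ and $I=J(0)$. This proves the theorem.

The quantum period is the $H^0$-component of $J(0)$ at $z=1$ and $Q^d=u^{|d|}$. So the corollary follows from \eqref{scalar}. \qed

\section{Quantum Cohomology}\label{quantum}

Let $t$ be the mirror point of $I$. In the notation of Proposition \ref{criterion}, define
\[
\Phi:A\to\big(H_T^*(X)[[\NE]],\star_t\big),\qquad\Phi(\gamma)=[I(\gamma)].
\]
The classes $t$ and $\Phi(\gamma)$ are global by Lemma \ref{global} and Proposition \ref{criterion}(iii). Each $\epsilon_p\circ\Phi$ is a ring homomorphism by Lemma \ref{vertex} and Proposition \ref{criterion}(ii). Hence $\Phi$ is a ring homomorphism. It is linear over $H^*_{T_G}(\mathrm{pt})$ by construction.

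\subsection{Relations}

\begin{lemma}\label{relations}
For $a\in\cA$, $e\in\Z_{\geq0}^\cA$, and $d\in\Z^\cA$, we have
\[
I_d(h_a)=(D_a+d_az)I_d,\qquad I_d(q^e)=I_{d-e}.
\]
\end{lemma}

\begin{proof}
The $q^d$-coefficient of $S^\emptyset(h_a)$ is $(H_a+d_az)J_d$. For $a\in\cC$ this is the divisor equation, and for $a\in\cB$ it follows by expanding $q_ae^{q_a/z}$. By the uniqueness in \eqref{interpolation}, the polynomial $F_d^\sigma$ attached to $h_a$ is $s_aJ_d^\sigma$ if $a\in\sigma$, and $(H_a+d_az)J_d^\sigma$ otherwise. This gives the first formula.

The $q^d$-coefficient of $S^\emptyset(q^e)$ is $J_{d-e}$. By \eqref{cocycle}, it is interpolated by the polynomial
\[
F_d^\sigma(s)=J^\sigma_{d-e}(s-ez)\prod_{a\in\sigma}\Gamma(s_a+E_a,-e_a).
\]
Substituting in \eqref{Idef} and using \eqref{cocycle} again gives the second formula.
\end{proof}

For $m\in N^\vee$, we have $\sum_a\langle m,\rho_a\rangle D_a=m$ in $H_T^2(X)$, and $\sum_a\langle m,\rho_a\rangle d_a=0$ for $d\in H_2(X,\Z)$. The first formula therefore gives $\Phi\big(\sum_a\langle m,\rho_a\rangle h_a\big)=m$. So $\Phi$ is linear over $H_T^*(\mathrm{pt})$.

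By the second formula, $I(q^e)=Q^{e-e'}I(q^{e'})$ whenever $e-e'\in H_2(X,\Z)$. Given a minimal non-face $\cP$, choose a maximal face containing the face in the definition of $d_\cP$. Outside this maximal face, the coordinates of $d_\cP$ are nonnegative and not all zero. By \eqref{mori}, $d_\cP$ is a nonzero element of $\NE$. Extending $\Phi$ linearly in $Q$, we conclude that
\begin{equation}\label{binomial}
\Phi(R_\cP)=0,\qquad R_\cP\equiv\prod_{a\in\cP}q_a\pmod\m.
\end{equation}

\subsection{Proof of Theorem \ref{ring}}

We begin with (i). Let $\Phi_0:A\to H_T^*(X)$ be the reduction of $\Phi$ modulo $\m$, so that $\Phi_0(\gamma)=I_0(\gamma)|_{z=0}$. For every face $\sigma$, Proposition \ref{fourier} gives an isomorphism
\begin{equation}\label{quotient}
A/(q_a:a\notin\sigma)\cong H^*_{T_G}(B_\sigma)[s_a:a\in\sigma].
\end{equation}
For maximal $\sigma$, \eqref{Idef} and \eqref{orbitcoh} show that $\gamma\mapsto\Phi_0(\gamma)|_{B_\sigma}$ is this quotient map, with $s_a=D_a$. The varieties $B_\sigma$ contain all the fixed points. So the kernel of $\Phi_0$ is the intersection of the ideals $(q_a:a\notin\sigma)$ over the maximal faces. Since $A$ is free over $\C[q]$, this intersection is generated by the monomials $\prod_{a\in\cP}q_a$.

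To prove surjectivity, we compare Hilbert series. Let $P_\sigma(u)$ be the Hilbert series of \eqref{quotient}, and put $r_\sigma=\sum_{a\in\sigma}r_a$. Sorting the monomials in $q$ by their supports shows that $A/\ker\Phi_0$ has Hilbert series
\[
\sum_{\sigma\text{ a face}}u^{r_\sigma}P_\sigma(u).
\]
On the other hand, $U$ is stratified by the sets $\{w: w_a=0\Leftrightarrow a\in\sigma\}$. By Lemma \ref{charts}, this stratum is smooth of codimension $r_\sigma$ and is a $\bT_{\sigma^c}$-torsor over $B_\sigma$. Its $T_G\times\bT$-equivariant cohomology is the right side of \eqref{quotient}, which has no odd part. The Gysin sequences thus break into short exact sequences, and $H_T^*(X)$ has the same Hilbert series. This proves (i).

For (ii), consider $\Phi:A[[\NE]]\to H_T^*(X)[[\NE]]$. It is surjective, by (i) and successive approximation. Let $f$ be in its kernel. The coefficients of the lowest-order terms of $f$ lie in $\ker\Phi_0$. By \eqref{binomial}, we can raise the order of $f$ by subtracting a combination of the $R_\cP$ whose coefficients have the same order as $f$. There are finitely many $R_\cP$, so this process converges and writes $f$ as a combination of them.

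If $X$ is Fano, then $t=0$ and $\widetilde I=1$, so $\Phi$ is graded. Every nonconstant monomial $Q^d$ has positive degree. Taking homogeneous parts in (ii) gives the isomorphism in (iii). Lemma \ref{relations} and the divisor equation on $X$ give $I(h_a)=S_0(D_a)$, so $\Phi(h_a)=D_a$. The last assertion follows by setting the equivariant parameters equal to zero. \qed

\subsection{Examples}

Suppose that $X$ has two colors and no boundary divisors, and that $N=\Z$ with $\rho_1=1$ and $\rho_2=-1$. This includes all of Pasquier's non-homogeneous varieties. The only minimal non-face is $\{1,2\}$, so Theorem \ref{ring} gives \eqref{rankone}. The quantum period is $\sum_dg_{(d,d)}u^{(r_1+r_2)d}$.

For $G=\mathrm{SL}_3$, the variety $X$ is the Grassmannian $\mathrm{Gr}(2,4)$. The relations in $QH^*(\mathrm{SL}_3/B)$ are
\[
H_1^2-H_1H_2+H_2^2=q_1+q_2,\qquad H_1H_2(H_1-H_2)=q_1H_2-q_2H_1.
\]
Setting $H_1=H_2=h$ leaves $h^2=q_1+q_2$ and $hq_1=hq_2$, with $Q=q_1q_2$. This is the usual ring $QH^*(\mathrm{Gr}(2,4))$, and $q_1,q_2$ are its two Schubert classes of codimension two.

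For a complete flag variety, identify $d$ with an element of the coroot lattice, and let $(\cdot,\cdot)$ be an invariant inner product. The quadratic Toda Hamiltonian \cite{Kim} gives the recursion
\[
(d,d)\,g_d=\sum_{\alpha\text{ simple}}(\alpha^\vee,\alpha^\vee)\,g_{d-\alpha^\vee}.
\]
For $G=\mathrm{Sp}_4$, the variety $X$ is a hyperplane section of $\mathrm{Gr}(2,5)$. The recursion gives $(d!)^4g_{(d,d)}=1,3,19,147,\dots$, the Ap\'ery numbers known to govern its quantum period. For $G=G_2$, it shows that the quantum period of Pasquier's sevenfold begins
\[
1+4u^4+4u^8+\tfrac{88}{81}u^{12}+\cdots.
\]

\end{document}
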